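\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Good}{Good}
\DeclareMathOperator{\Diag}{Diag}

\newcommand{\U}{\mathbb U}
\newcommand{\C}{\mathbb C}
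\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Tcol}{T_R^{\mathrm{col}}}
\newcommand{\Tgc}{T_R^{\mathrm{gc}}}

\title[Countable orbits and Petrykowski's conjecture]
{A Counterexample to Petrykowski's Conjecture with a Countable Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the theory of nonabelian free groups by one unary predicate so that
the theory is simple, the group is not definably amenable, and some global
type has a countable orbit whose closure is a minimal Cantor flow. Neither the
orbit nor its closure could be smaller. This improves the bound
\(2^{\aleph_0}\) in Chernikov's counterexample to Petrykowski's conjecture to
the optimal one. We also determine all orbits and subflows of the space of
global types up to isomorphism, both in our example and in Chernikov's.
\end{abstract}

\maketitle

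\section{Introduction}

Petrykowski conjectured that a definable group \(G\) carries a left-invariant
Keisler measure, that is, is definably amenable, as soon as its action on the
space \(S_G(\U)\) of global types has a bounded orbit
\cite[Conjecture~0.1]{Newelski}. Here \(\U\) is a saturated monster model
whose cardinality \(\bar\kappa\) is a large strong limit cardinal, and
\emph{bounded} or \emph{small} means of size less than \(\bar\kappa\). The
conjecture is true in o-minimal expansions of real closed fields \cite{CP}
and, more generally, in NIP theories \cite[Theorem~3.12]{CS}. In an arbitrary
theory, Newelski obtained an invariant measure when the number of weakly
generic types is absolutely bounded by \(2^{\aleph_0}\) \cite{Newelski}.
Recently Chernikov, building on \cite{CHK}, refuted the conjecture. He found a
group in a simple theory which is not definably amenable and has an orbit of
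size at most \(2^{\aleph_0}\) \cite[Theorem~1.1]{Chernikov}.

This leaves the question of how small an orbit must be in order to force
definable amenability. A finite orbit suffices, since one can average over
it. So does an orbit whose closure has fewer than \(2^{\aleph_0}\) points
(Remark~\ref{rem:sharp}). We show that both observations are optimal, and that
a single type witnesses this.

\begin{theorem}\label{thm:main}
The theory of nonabelian free groups has a complete simple expansion by one
unary predicate in which the group \(G\) is not definably amenable and:
\begin{enumerate}[label=(\roman*)]
\item there is \(p\in S_G(\U)\) with \(|G\cdot p|=\aleph_0\) such that
 \(\overline{G\cdot p}\) is a minimal flow homeomorphic to the Cantor set;
\item every infinite cardinal \(\lambda\leq\bar\kappa\) is the size of an
 orbit in \(S_G(\U)\).
\end{enumerate}
Statements \textup{(i)} and \textup{(ii)} also hold in the theory constructed
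in \cite{Chernikov}.
\end{theorem}

Types in a minimal subflow are weakly generic \cite{NewelskiTD}. So the
hypothesis of Newelski's theorem cannot be weakened to the existence, in every
monster model, of a subflow consisting of \(2^{\aleph_0}\) weakly generic
types.

The orbit in \cite{Chernikov} comes from a homomorphism of \(G\) into a
profinite group. Our second theorem says that, among the actions which come
from compact groups, only the obvious ones force definable amenability. By a
\emph{flow} of a group we mean a nonempty compact Hausdorff zero-dimensional
space on which the group acts by homeomorphisms. No continuity in the group
variable is assumed. A \emph{measure} on a flow is a finitely additive
probability measure on its clopen sets.

\begin{theorem}\label{thm:compact}
Let \(K\) be a compact Hausdorff group and \(Z\) a flow of the abstract group
\(K\), both small. The following are equivalent.
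\begin{enumerate}[label=(\roman*)]
\item \(Z\) has no \(K\)-invariant measure.
\item There are a group \(G\), definable in a countable simple theory and not
 definably amenable, an epimorphism \(G(\U)\to K\), and a continuous injection
 \(Z\to S_G(\U)\) equivariant for the resulting action of \(G(\U)\) on \(Z\).
\end{enumerate}
\end{theorem}

Taking \(Z=\beta X\), we see that every small transitive \(K\)-set \(X\)
without an invariant mean is an orbit in a simple counterexample.

We use two constructions from \cite{Chernikov}. The first is the generic
coloring of a free group, which extends the one in \cite{CHK} and which we
carry out for a larger class of coloring rules. The second is the family of
automorphisms \(c\mapsto hc\) of an ultrapower of \(F*\langle c\rangle\), where
\(F\) is free. In \cite{Chernikov}, finite quotients of \(F\) are used to make
one coloring invariant under many of these automorphisms. We instead attach a
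coloring to each point \(z\) of a given flow, by letting a word that begins
with \(uc\) take the color of the point \(uz\). The automorphisms then permute
these colorings as \(G\) permutes the points. This leads to a description of
all subflows of \(S_G(\U)\) (Theorem~\ref{thm:embedding}). For
Theorem~\ref{thm:main} we map \(G\) onto \(\SU(2)\), and let \(\SU(2)\) act on
a countable algebra of \(5\)-adic discs through a field isomorphism
\(\C\cong\overline{\mathbb Q}_5\). The use of such a discontinuous valuation to
make a matrix group act on a countable set goes back to Thomas \cite{Thomas}
and Kallman \cite{Kallman}.

Section~\ref{sec:rules} contains the combinatorics of coloring rules, and
Section~\ref{sec:generic} constructs the associated simple theories. In
Section~\ref{sec:flows} we describe their subflows and prove
Theorem~\ref{thm:compact}. The Cantor flow is built in
Section~\ref{sec:cantor}, where Theorem~\ref{thm:main} is proved.

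\section{Coloring rules and finite obstructions}\label{sec:rules}

\begin{definition}
A \emph{rule} is a set \(R\subseteq\Sigma^n\), where \(n\geq2\) and \(\Sigma\)
is a finite set of at least two colors, whose projection to any two distinct
coordinates is all of \(\Sigma^2\). It is \emph{paradoxical} if there are
functions \(\varphi_1,\ldots,\varphi_n:\Sigma\to\mathbb R\) such that
\[
 \varphi_1+\cdots+\varphi_n=0
 \qquad\text{and}\qquad
 \sum_{j=1}^n\varphi_j(\sigma_j)>0
 \quad\text{for all }(\sigma_1,\ldots,\sigma_n)\in R.
\]
Let \(F\) be the free group on \(a_1,\ldots,a_n\). A coloring \(s:X\to\Sigma\)
of an \(F\)-set \(X\) is \emph{good} if \((s(a_1x),\ldots,s(a_nx))\in R\) for
all \(x\in X\).
\end{definition}

\begin{example}\label{ex:rules}
The following are paradoxical rules.
\begin{enumerate}[label=(\alph*)]
\item Let \(\Sigma=\{0,1\}\) and \(n=6\), and define \(R\) by
\[
 \sigma_1+\sigma_2+\sigma_3>\sigma_4+\sigma_5+\sigma_6 .
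\]
Given two entries, fill the other positions with \(1\) on the left and \(0\) on
the right. The two sides then differ by at least \(1\), so \(R\) is a rule.
Take \(\varphi_j(\sigma)=\sigma\) for \(j\leq3\) and
\(\varphi_j(\sigma)=-\sigma\) for \(j>3\).
\item The rule used in \cite{CHK,Chernikov} has \(\Sigma=\{1,2,3,4\}\) and
twelve coordinates \(\sigma_{ij}\), with \(i\leq4\) and \(j\leq3\). It requires
that for each \(i\) there be some \(j\) with \(\sigma_{ij}=i\). Take
\(\varphi_{ij}=1_{\{i\}}-\frac14\).
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:paradox}
A flow \(Z\) of a group \(K\) has no invariant measure if and only if there are
a paradoxical rule and a homomorphism \(F\to K\) for which \(Z\) has a
continuous good coloring.
\end{lemma}

\begin{proof}
Let \(\chi\) be such a coloring. The locally constant function
\(z\mapsto\sum_j\varphi_j(\chi(a_jz))\) is strictly positive, but its integral
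against an invariant measure would equal that of
\(\sum_j\varphi_j\circ\chi=0\).

Conversely, suppose that there is no invariant measure. Let \(V\) be the space
of locally constant real functions on \(Z\), and let \(V_0\) be spanned by the
functions \(f\circ k-f\) with \(f\in V\), \(k\in K\). Some member of \(V_0\) is
strictly positive. Otherwise \(\max f\geq0\) for all \(f\in V_0\), and the
Hahn--Banach theorem gives a linear functional on \(V\) which vanishes on
\(V_0\) and is dominated by \(\max\). Such a functional defines an invariant
measure. After rescaling, we therefore have \(f_1,\ldots,f_m\in V\) and
\(k_1,\ldots,k_m\in K\) with
\[
 \sum_jf_j=0,\qquad \sum_jf_j(k_jz)\geq1\quad(z\in Z).
\]
Write \(f_j=\varphi_j\circ\chi\), where \(\chi\) maps \(Z\) continuously onto a
finite set \(\Sigma\). The displayed conditions force \(|\Sigma|\geq2\). Repeat
the list \((\varphi_j,k_j)_{j\leq m}\) exactly \(N\) times, where
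\(N>4\max_j\|\varphi_j\|_\infty\), and put \(n=Nm\). Let
\[
 R=\Bigl\{\bar\sigma\in\Sigma^n:\sum_{j\leq n}\varphi_j(\sigma_j)>0\Bigr\}.
\]
For every \(z\), the tuple \((\chi(k_jz))_{j\leq n}\) gives a sum of at least
\(N\). It thus belongs to \(R\), and stays in \(R\) when any two entries are
changed. Hence \(R\) is a paradoxical rule, and \(\chi\) is good for
\(a_j\mapsto k_j\).
\end{proof}

Fix a rule \(R\). For a free \(F\)-set \(X\), form a bipartite graph whose
vertices are the points of \(X\) together with a \emph{constraint} \(e_x\) for
each \(x\in X\), joining \(e_x\) to \(a_1x,\ldots,a_nx\). A path without
backtracking which starts at a point \(y\), crosses \(l\) constraints and ends
at a point, ends at
\begin{equation}\label{eq:path}
 a_{j_l}a_{i_l}^{-1}\cdots a_{j_1}a_{i_1}^{-1}y,
 \qquad\text{where } i_r\neq j_r\text{ and }j_r\neq i_{r+1}.
\end{equation}
This word is reduced, so the graph is a forest. The next two lemmas are the
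analogues for \(R\) of the extension lemmas in \cite[Section~3]{CHK} and
\cite[Section~2]{Chernikov}.

\begin{lemma}\label{lem:glue}
Let \(X\) be a free \(F\)-set. Any family of good colorings of \(F\)-invariant
subsets of \(X\) which agree on overlaps has a common extension to a good
coloring of \(X\). In each orbit not yet colored, the color of one point can be
chosen at will.
\end{lemma}

\begin{proof}
Goodness is checked orbit by orbit, so it suffices to color one orbit with a
given color at a given point. Root each of its trees at a point, using the
given point for its own tree. Color the roots and proceed outwards. When a
constraint is reached, exactly one of its neighbors has a color, and this can
be completed to a tuple in \(R\).
\end{proof}

\begin{lemma}\label{lem:test}
For each \(\eta\in\Sigma^m\) there is a Boolean combination
\(\Good_\eta(x_1,\ldots,x_m)\) of equations \(x_r=\gamma x_{r'}\), with
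\(\gamma\in F\), which holds of a tuple in a free \(F\)-set \(X\) exactly when
some good coloring \(s\) of \(X\) has \(s(x_r)=\eta_r\) for all \(r\).
\end{lemma}

\begin{proof}
Consider a coloring of a finite set \(S\subseteq X\) which does not extend to a
good coloring of \(X\), although each of its proper restrictions does.
Different trees are colored independently, so \(S\) lies in one tree. Let
\(\mathcal T\) be the least subtree containing \(S\). Its leaves belong to
\(S\).

Suppose that a constraint \(e\) has degree \(2\) in \(\mathcal T\). Removing
\(e\) splits the ambient tree into \(n\) branches, exactly two of which meet
\(S\). By minimality we can color each of these two branches in accordance with
its part of \(S\), respecting all constraints in the branch. This colors two
neighbors of \(e\). Complete their colors to a tuple in \(R\), and color the
remaining branches and trees using Lemma~\ref{lem:glue}. The result is a good
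extension, a contradiction.

Thus each constraint in \(\mathcal T\) has degree at least \(3\) there, so
\(\mathcal T\) contains fewer than \(|S|\) constraints. By \eqref{eq:path}, any
two points of \(S\) differ by a word of length at most \(2|S|\).

Now let \(\bar x\) and \(\bar x'\) be \(m\)-tuples in free \(F\)-sets which
satisfy the same equations \(x_r=\gamma x_{r'}\) with \(|\gamma|\leq2m\).
Suppose that \(\eta\) cannot be realized on \(\bar x\). If it gives one point
two colors, it does the same on \(\bar x'\). Otherwise take a minimal
obstruction \(S\) among the \(x_r\), and fix \(x_{r_0}\in S\). The isomorphism
of orbits \(\gamma x_{r_0}\mapsto\gamma x'_{r_0}\) sends each \(x_r\in S\) to
\(x'_r\), so \(\eta\) cannot be realized on \(\bar x'\) either. Hence
realizability depends only on the truth values of finitely many equations.
\end{proof}

\section{Generic colorings of the free group}\label{sec:generic}

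We need three results on free groups.

\begin{fact}\label{fact:free}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For finite \(2\leq m\leq m'\), the standard inclusion of the free group
 of rank \(m\) in the free group of rank \(m'\) is elementary
 \cite{KM,SelaVI}.
\item The theory of nonabelian free groups is stable \cite{SelaStability}.
\item This theory has nfcp \cite{Sklinos}: for each formula
 \(\theta(\bar x;\bar y)\) there is \(k\) such that every \(k\)-consistent set
 of instances of \(\theta\) is consistent.
\end{enumerate}
\end{fact}

Fix a rule \(R\subseteq\Sigma^n\). Let \(T_0\), in the language \(L_0\), be the
Morleyization of the theory of \((F,a_1,\ldots,a_n)\). It eliminates
quantifiers, is stable and has nfcp. Each of its models is a free \(F\)-set
under left multiplication. We write \(\acl_0\) and \(\tp_0\) for algebraic
closure and types in \(T_0\), and \emph{independent} refers to nonforking in
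\(T_0\).

Add unary predicates \(C_\sigma\), for \(\sigma\in\Sigma\). Let \(\Tcol\)
consist of \(T_0\) and the statement that these predicates are the classes of a
good coloring. It is consistent by Lemma~\ref{lem:glue}. For the rule in
Example~\ref{ex:rules}(b), the results of this section are contained in
\cite[Theorem~3.3]{Chernikov}. The arguments follow that paper and the
treatment of generic predicates in \cite{ChP}, except that we check simplicity
directly.

\subsection{The model companion}

\begin{proposition}\label{prop:companion}
The theory \(\Tcol\) has a model companion \(\Tgc\).
\end{proposition}

\begin{proof}
By quantifier elimination in \(T_0\), embeddings between models of \(\Tcol\)
are \(L_0\)-elementary and \(\Tcol\) is inductive. It suffices to axiomatize its
existentially closed models. For \(\eta\in\Sigma^m\) and an \(L_0\)-formula
\(\psi(\bar x,\bar y)\), consider the following condition on a model \(M\).
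\begin{itemize}
\item[\((*)\)] If \(\bar b\in M\), and
 \(\psi(\bar x,\bar b)\wedge\Good_\eta(\bar x)\) has a solution with no
 coordinate in \(M\) in some elementary extension of \(M|_{L_0}\), then
 \(\psi(\bar x,\bar b)\wedge\bigwedge_rC_{\eta_r}(x_r)\) has a solution in
 \(M\).
\end{itemize}
This condition is first-order. Indeed, let \(k\) be given by nfcp for
\[
 \theta(\bar x;\bar y,v):=
 \psi(\bar x,\bar y)\wedge\Good_\eta(\bar x)\wedge\bigwedge_rx_r\neq v .
\]
The hypothesis on \(\bar b\) says that \(\{\theta(\bar x;\bar b,v):v\in M\}\) is
consistent, and so is expressed by
\(\forall v_1\ldots v_k\,\exists\bar x\bigwedge_l\theta(\bar x;\bar b,v_l)\).

Let \(M\) be existentially closed, and let \(N\succcurlyeq M|_{L_0}\) contain a
solution as in the hypothesis of \((*)\). By Lemma~\ref{lem:test}, the free
\(F\)-set \(N\setminus M\) has a good coloring giving this solution the colors
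\(\eta\). Together with the coloring of \(M\), this makes \(N\) a model of
\(\Tcol\) extending \(M\). The conclusion of \((*)\) follows.

Conversely, let \(M\) satisfy all instances of \((*)\), and let
\(M\subseteq N\models\Tcol\). By naming terms with new variables and listing
the possible colors, any existential formula over \(M\) becomes a disjunction
of formulas
\(\exists\bar x\,(\psi(\bar x,\bar b)\wedge\bigwedge_rC_{\eta_r}(x_r))\). Given
a witness in \(N\), treat its coordinates in \(M\) as parameters. The remaining
coordinates, if there are any, satisfy the formula \(\Good\) for their colors.
So \((*)\) gives a witness in \(M\).
\end{proof}

\subsection{Types}

\begin{proposition}\label{prop:types}
A color-preserving \(L_0\)-isomorphism between \(\acl_0\)-closed subsets of
models of \(\Tgc\) is elementary. In particular, if \(s\) is a good coloring of
\(Q\models T_0\), then \(\Tgc\cup\Diag(Q,s)\) is consistent and complete.
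\end{proposition}

\begin{proof}
Let the models be \(M_1\) and \(M_2\), and use the isomorphism to identify the
two subsets with one set \(A\). Embed the \(L_0\)-reducts of \(M_1\) and \(M_2\)
over \(A\) in some \(N\models T_0\), independently over \(A\). Then
\(M_1\cap M_2=A\), so Lemma~\ref{lem:glue} extends both colorings to \(N\).
Embed the result in \(W\models\Tgc\). By model completeness \(M_1\) and \(M_2\)
are elementary in \(W\), which proves the first assertion. For the second,
\((Q,s)\) embeds in a model of \(\Tgc\), and \(Q\) is \(\acl_0\)-closed in every
such model.
\end{proof}

\subsection{Simplicity}

\begin{proposition}\label{prop:simple}
All completions of \(\Tgc\) are simple.
\end{proposition}

\begin{proof}
Work in a monster model \(\U\) of a completion. It suffices to show that, for a
finite tuple \(b\) and a small \(N\prec\U\), the type \(\tp(b/N)\) does not
divide over some countable subset of \(N\) \cite[Section~7.2]{TZ}. By stability
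of \(T_0\), choose a countable \(M\preccurlyeq N\) such that \(b\) is
independent from \(N\) over \(M\). Enumerate \(N\), and let
\((N_i)_{i<\omega}\) be an \(M\)-indiscernible sequence in \(\U\) with
\(N_0=N\). We find \(b'\) with \(b'N_i\equiv bN\) for all \(i\).

In a sufficiently saturated and homogeneous \(\mathfrak M\succ\U|_{L_0}\), let
\(b'\) realize the nonforking extension of \(\tp_0(b/M)\) to \(\U\). This
extension is definable over \(M\). Hence \(\tp_0(b'N_i)=\tp_0(bN)\), and
\((N_i)\) is \(L_0\)-indiscernible over \(b'\). Let \(D=(d_\alpha)_\alpha\)
enumerate \(\acl_0(bN)\) without repetitions. Choose enumerations
\(D_i=(d_{i,\alpha})_\alpha\) of \(\acl_0(b'N_i)\) with
\[
 \tp_0(b'N_iD_i)=\tp_0(bND).
\]
By Ramsey's theorem, compactness and an automorphism of \(\mathfrak M\) over
\(b'\), we may choose them so that \((N_iD_i)_{i<\omega}\) is
\(L_0\)-indiscernible.

Give \(d_{i,\alpha}\) the color of \(d_\alpha\). This is a good coloring of the
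\(F\)-invariant set \(D_i\). It agrees with the coloring of \(\U\), because
independence gives \(D_i\cap\U=N_i\), and \(N_i\equiv N\). These colorings also
agree with each other. Indeed, if \(d_{i,\alpha}=d_{j,\beta}\) for some
\(i<j\), then indiscernibility gives
\[
 d_{1,\alpha}=d_{2,\beta}=d_{0,\alpha}=d_{1,\beta},
\]
so \(\alpha=\beta\). Extend all of them to \(\mathfrak M\) by
Lemma~\ref{lem:glue}, and embed the result in \(W\models\Tgc\). Then
\(\U\prec W\), and by Proposition~\ref{prop:types} each map \(D\to D_i\) is
elementary. Thus \(b'N_i\equiv bN\) for all \(i\).
\end{proof}

\section{Subflows of the space of global types}\label{sec:flows}

Let \(\U\) be a monster model of a completion of \(\Tgc\), and let \(G\) be its
underlying group. As \(F\leq G\), every \(G\)-set is an \(F\)-set. Sending a
type to the unique \(\sigma\) for which it contains \(C_\sigma(x)\) is a
continuous good coloring of \(S_G(\U)\). Lemma~\ref{lem:paradox} therefore
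gives:

\begin{lemma}\label{lem:nonamenable}
If \(R\) is paradoxical, then \(G\) is not definably amenable.\qed
\end{lemma}

Every subflow of \(S_G(\U)\) inherits this coloring and has at most
\(\bar\kappa\) clopen subsets. We now show that there are no other
restrictions.

\begin{theorem}\label{thm:embedding}
A \(G\)-flow \(Z\) is isomorphic to a subflow of \(S_G(\U)\) if and only if it
has at most \(\bar\kappa\) clopen subsets and admits a continuous good
coloring.
\end{theorem}

\begin{proof}
Only sufficiency remains. Let \(\chi:Z\to\Sigma\) be a continuous good
coloring.

\smallskip
\emph{The ultrapowers.}
This step is taken from \cite[Proposition~4.1]{Chernikov}. Embed \(\U|_{L_0}\)
elementarily in an ultrapower \(P=F^I/\mathcal D\), and put
\(Q=(F*\langle c\rangle)^I/\mathcal D\). By Fact~\ref{fact:free}(i),
\[
 \U|_{L_0}\preccurlyeq P\preccurlyeq Q .
\]
We also write \(c\) for its diagonal image in \(Q\). For \(h\in F\), let
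\(\nu_h\) be the automorphism of \(F*\langle c\rangle\) which fixes \(F\)
pointwise and sends \(c\) to \(hc\). For \(h=[h_i]\in G\), the ultraproduct of
the \(\nu_{h_i}\) is an \(L_0\)-automorphism \(\alpha_h\) of \(Q\). It fixes
\(P\) pointwise, sends \(c\) to \(hc\), and has inverse \(\alpha_{h^{-1}}\).

\smallskip
\emph{Heads of words.}
Each \(y\in(F*\langle c\rangle)\setminus F\) has a unique normal form
\[
 y=u_0c^{\epsilon_1}u_1\cdots c^{\epsilon_m}u_m
 \qquad(m\geq1,\ \epsilon_l=\pm1,\ u_l\in F),
\]
where \(u_l\neq1\) whenever \(0<l<m\) and \(\epsilon_l=-\epsilon_{l+1}\). Call
\(\hd(y)=u_0\) the \emph{head} of \(y\), and \(\epsilon_1\) its \emph{sign}. The
map \(\nu_h\) conjugates a coefficient lying between \(c^{-1}\) and \(c\), and
leaves a coefficient between \(c\) and \(c^{-1}\) unchanged. So it creates no
cancellation. It therefore preserves the sign, and replaces the head by
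\(u_0h\) if the sign is positive, while fixing the head if the sign is
negative.

Passing to the ultrapower, we get a partition \(Q=P\sqcup Q^+\sqcup Q^-\),
invariant under left multiplication by \(F\) and under every \(\alpha_h\). We
also get a map \(\hd:Q^+\cup Q^-\to P\) such that, for \(\gamma\in F\) and
\(h\in G\),
\begin{equation}\label{eq:head}
 \hd(\gamma y)=\gamma\hd(y),\qquad
 \hd(\alpha_h(y))=
 \begin{cases}
  \hd(y)h,&y\in Q^+,\\
  \hd(y),&y\in Q^-.
 \end{cases}
\end{equation}

Heads lie in \(P\), which need not act on \(Z\). To bring them back to \(G\), we
construct a map \(r:P\to G\) with
\begin{equation}\label{eq:retract}
 r(\gamma uh)=\gamma\,r(u)\,h\qquad(\gamma\in F,\ u\in P,\ h\in G).
\end{equation}
Choose a representative \(u\) of each double coset \(FuG\). Only countably many
pairs \((\gamma,h)\in F\times G\) satisfy \(\gamma uh=u\), since \(\gamma\)
determines \(h\). As \(\U|_{L_0}\preccurlyeq P\) and \(\U\) is saturated, some
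\(u'\in G\) satisfies \(\gamma u'h=u'\) for all these pairs. Then
\(r(\gamma uh)=\gamma u'h\) is well defined and satisfies \eqref{eq:retract}.

\smallskip
\emph{A family of colorings.}
We reserve the set
\[
 E=\{ucvc:u,v\in G\}\subseteq Q^+
\]
for separating the points of \(Z\). By uniqueness of normal forms, \(ucvc\)
determines \(u\) and \(v\). The set \(E\) is invariant under \(F\), and under
each \(\alpha_h\) because \(\alpha_h(ucvc)=(uh)c(vh)c\).

For the clopen sets \(B\subseteq Z\), choose elements \(w_B\in G\) in pairwise
distinct cosets \(Fw_B\). This is possible as there are \(\bar\kappa\) cosets.
By Lemma~\ref{lem:glue} there are good colorings \(t_0,t_1\) of \(G\) with
\(t_0(w_B)\neq t_1(w_B)\) for every \(B\). For \(w\in G\) and \(z\in Z\), put
\[
 f(w,z)=
 \begin{cases}
  t_1(w),&\text{if }w\in Fw_B\text{ for some clopen }B\ni z,\\
  t_0(w),&\text{otherwise}.
 \end{cases}
\]
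Each \(f(\cdot,z)\) is a good coloring of \(G\), and each \(f(w,\cdot)\) is
locally constant. Finally, extend the coloring of \(\U\) to a good coloring
\(t\) of \(P\). For \(z\in Z\) define \(s_z:Q\to\Sigma\) by
\begin{equation}\label{eq:coloring}
 s_z(y)=
 \begin{cases}
  t(y),&y\in P,\\
  t(\hd(y)),&y\in Q^-,\\
  \chi\bigl(r(\hd(y))\,z\bigr),&y\in Q^+\setminus E,\\
  f(uv^{-1},vz),&y=ucvc\in E.
 \end{cases}
\end{equation}
These colorings have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each \(s_z\) is good and extends the coloring of \(\U\). Indeed, the four
 pieces are \(F\)-invariant, and on each of them \(s_z\) is the pullback of a
 good coloring along an \(F\)-equivariant map.
\item For fixed \(y\), the function \(z\mapsto s_z(y)\) is locally constant.
\item We have \(s_z(\alpha_h(y))=s_{hz}(y)\) for all \(h\in G\). On the first
 three pieces this follows from \eqref{eq:head} and \eqref{eq:retract}. For
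 \(y=ucvc\), both sides equal \(f(uv^{-1},vhz)\).
\item We have \(s_z(w_Bc^2)=t_1(w_B)\) if and only if \(z\in B\).
\end{enumerate}

\smallskip
\emph{The embedding.}
By (a), we may embed \((Q,s_z)\) in a model \(W_z\) of \(\Tgc\), and then
\(\U\prec W_z\). Put
\[
 p_z=\tp^{W_z}(c/\U)\in S_G(\U).
\]
Suppose that \(\psi(x,b)\in p_z\). By Proposition~\ref{prop:types} and
compactness, \(\psi(c,b)\) follows from \(\Tgc\), the \(L_0\)-diagram of \(Q\),
and the values of \(s_z\) at finitely many points. By (b) these values do not
change on a neighborhood of \(z\). Thus \(z\mapsto p_z\) is continuous.

By (c), \(\alpha_h\) is an isomorphism from \((Q,s_{hz})\) to \((Q,s_z)\). It
fixes \(\U\) pointwise and sends \(c\) to \(hc\). So
Proposition~\ref{prop:types} gives
\[
 p_{hz}=\tp^{W_z}(hc/\U)=h\cdot p_z .
\]
By (d), the type \(p_z\) determines which clopen sets contain \(z\). Hence
\(z\mapsto p_z\) is an equivariant continuous injection, and by compactness it
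is an isomorphism onto a subflow.
\end{proof}

\begin{corollary}\label{cor:stabilizers}
A subgroup \(H\leq G\) is the stabilizer of a global type if and only if the
\(F\)-set \(G/H\) has a good coloring. In particular, every subgroup of such a
stabilizer is again the stabilizer of a global type.
\end{corollary}

\begin{proof}
An orbit inherits a good coloring from \(S_G(\U)\). Conversely, given a good
coloring of \(G/H\), consider the Boolean algebra generated by the singletons
and all translates of the color classes. It has size at most \(\bar\kappa\),
and its Stone space is a flow containing \(G/H\) as a dense orbit. The coloring
extends continuously to this flow, and the extension is good by density. Apply
Theorem~\ref{thm:embedding}. For the last assertion, pull a good coloring back
along \(G/H'\to G/H\), where \(H'\leq H\).
\end{proof}

To apply these results we need actions of \(G\) on small spaces. They are
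supplied by the following lemma, whose proof is the usual argument for the
equational compactness of compact groups.

\begin{lemma}\label{lem:quotient}
Let \(K\) be a small compact Hausdorff group and \(k_1,\ldots,k_n\in K\). There
is an epimorphism \(\rho:G\to K\) with \(\rho(a_j)=k_j\) for all \(j\).
\end{lemma}

\begin{proof}
Let \(F'\) be free on \(a_1,\ldots,a_n\) and one further generator for each
element of \(K\). There is an epimorphism \(\rho_0:F'\to K\) with
\(\rho_0(a_j)=k_j\). Taking a directed union in Fact~\ref{fact:free}(i) gives
\(F\preccurlyeq F'\), so by saturation we may assume that
\(F'\preccurlyeq\U|_{L_0}\).

For each finite \(S\subseteq G\), elementarity gives a map \(S\to F'\) which
fixes \(S\cap F'\) and preserves all equations \(xy=z\) that hold among elements
of \(S\). Composing with \(\rho_0\), we see that the closed conditions
\[
 \rho(xy)=\rho(x)\rho(y)\quad(x,y\in G),\qquad
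 \rho(x)=\rho_0(x)\quad(x\in F')
\]
on \(\rho\in K^G\) are finitely satisfiable. By Tychonoff's theorem they have a
common solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Under (ii), an invariant measure on \(Z\) would push forward to an invariant
Keisler measure on \(G\). So (ii) implies (i). Assume (i), and take a
paradoxical rule \(R\) and a homomorphism \(F\to K\) from
Lemma~\ref{lem:paradox}. Any completion of \(\Tgc\) is simple by
Proposition~\ref{prop:simple}, and its group \(G\) is not definably amenable by
Lemma~\ref{lem:nonamenable}. Extend \(F\to K\) to an epimorphism \(G\to K\) by
Lemma~\ref{lem:quotient}. Then \(Z\) is a small \(G\)-flow with a continuous
good coloring, and Theorem~\ref{thm:embedding} applies.
\end{proof}

\section{The countable orbit}\label{sec:cantor}

\begin{proposition}\label{prop:cantor}
The abstract group \(K=\SU(2)\) has a flow \(Z\), homeomorphic to the Cantor
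set, such that:
\begin{enumerate}[label=(\roman*)]
\item for all nonempty clopen \(A,B\subseteq Z\) there is \(k\in K\) with
 \(k(Z\setminus A)\subseteq B\);
\item \(Z\) is minimal;
\item some \(\xi\in Z\) has a countably infinite orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A \(5\)-adic topology.}
The fields \(\C\) and \(\overline{\mathbb Q}_5\) are algebraically closed, of
characteristic zero and of size \(2^{\aleph_0}\), so they are isomorphic.
Transport the \(5\)-adic absolute value to \(\C\). In this proof \(|\cdot|\)
denotes this absolute value, and \(\C\), \(\mathbb P^1(\C)\) and \(\GL_2(\C)\)
carry the corresponding topologies. Let \(\mathcal O=\{x:|x|\leq1\}\). Its
residue field \(\overline{\mathbb F}_5\) is infinite. The algebraic numbers are
dense in \(\overline{\mathbb Q}_5\), by continuity of roots. Hence
\(\GL_2(\C)\) is separable, and its open subgroups have countable index.

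The set \(\mathbb H=\mathbb R\cdot\SU(2)\) is the real algebra of quaternions,
and \(M_2(\C)=\mathbb H\oplus i\mathbb H\). Since \(-1\) is a square in
\(\mathbb Q_5\), there are rationals \(q_m\) with \(|q_m-i|\to0\). For
\(X,Y\in\mathbb H\), the matrices \(X+q_mY\in\mathbb H\) converge to \(X+iY\).
Therefore
\begin{equation}\label{eq:dense}
 \mathbb R^\times\cdot K\ \text{ is dense in }\ \GL_2(\C).
\end{equation}

\smallskip
\emph{The algebra of discs.}
Let \(\GL_2(\C)\) act on \(\mathbb P^1(\C)\) by M\"obius transformations. Call
the translates of \(\mathcal O\) \emph{discs}, and let \(\mathcal B\) be the
Boolean algebra they generate. The matrices over \(\mathcal O\) that reduce to
the identity form an open subgroup, and this subgroup preserves the disc
\(\mathcal O\). So there are only countably many discs, and every member of
\(\mathcal B\) has an open stabilizer.

The members of \(\mathcal B\) are clopen in \(\mathbb P^1(\C)\). Each nonempty
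one thus contains a ball \(\{x:|x-a|\leq|t|\}\) with \(t\neq0\), and such balls
are discs. As every ball contains two disjoint smaller balls, \(\mathcal B\) is
atomless. Its Stone space \(Z\) is therefore a Cantor set, on which
\(\GL_2(\C)\) and its subgroup \(K\) act by homeomorphisms.

Given nonempty \(A,B\in\mathcal B\), choose balls of a common radius \(|t|\)
inside them, with centers \(a\) and \(b\) respectively. The transformation
\[
 g(x)=b+\frac{t^2}{x-a}
\]
maps the complement of \(A\) into \(B\). The stabilizer of \(A\) is open and
scalars act trivially, so \eqref{eq:dense} gives \(k\in K\) with \(kA=gA\). This
proves (i). Taking \(A=B\), we get \(Z=B\cup k^{-1}B\). Thus every orbit meets
every nonempty clopen set, which proves (ii).

\smallskip
\emph{The point \(\xi\).}
We use the Gauss point of nonarchimedean geometry. Let \(\xi\) consist of the
members of \(\mathcal B\) which contain all but finitely many residue classes of
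\(\mathcal O\). If \((a,b)\neq(0,0)\), then \(|ax+b|=\max(|a|,|b|)\) for all
\(x\in\mathcal O\) outside at most one residue class. So, for
\(g=\left(\begin{smallmatrix}a&b\\a'&b'\end{smallmatrix}\right)\in\GL_2(\C)\),
either \(g^{-1}\mathcal O\) or its complement belongs to \(\xi\), and
\[
 g^{-1}\mathcal O\in\xi
 \quad\Longleftrightarrow\quad
 \max(|a|,|b|)\leq\max(|a'|,|b'|).
\]
Hence \(\xi\) is an ultrafilter on \(\mathcal B\). Multiplying \(g\) on the right
by an element of \(\GL_2(\mathcal O)\) preserves the maximum norm of each row.
So the open subgroup \(\GL_2(\mathcal O)\) fixes \(\xi\), and
\(K\xi\subseteq\GL_2(\C)\xi\) is countable. By (ii) it is dense in \(Z\), and so
infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(R\) be the rule of Example~\ref{ex:rules}(a), and fix a completion of
\(\Tgc\). It is simple by Proposition~\ref{prop:simple}, and \(G\) is not
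definably amenable by Lemma~\ref{lem:nonamenable}.

Take \(K\), \(Z\) and \(\xi\) from Proposition~\ref{prop:cantor}. Let \(\chi\) be
the indicator function of a nonempty proper clopen set \(B\subseteq Z\), and let
\(B_1,B_2,B_3\) be pairwise disjoint nonempty clopen sets. By
Proposition~\ref{prop:cantor}(i) there are \(k_1,\ldots,k_6\in K\) with
\[
 k_j^{-1}(Z\setminus B)\subseteq B_j,\qquad
 k_{j+3}^{-1}B\subseteq B_j\qquad(j=1,2,3).
\]
A point \(z\) lies in at most one \(B_j\), so
\[
 \chi(k_1z)+\chi(k_2z)+\chi(k_3z)\geq2>1\geq
 \chi(k_4z)+\chi(k_5z)+\chi(k_6z).
\]
By Lemma~\ref{lem:quotient}, applied to \(K\) with its usual compact topology,
there is an epimorphism \(G\to K\) sending \(a_j\) to \(k_j\). It makes \(Z\) a
minimal \(G\)-flow for which \(\chi\) is a continuous good coloring. Embed \(Z\)
in \(S_G(\U)\) by Theorem~\ref{thm:embedding}. The image \(p\) of \(\xi\)
satisfies (i).

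For (ii), realized types give an orbit of size \(\bar\kappa\). Let
\(\aleph_0\leq\lambda<\bar\kappa\). The compact group
\((\mathbb Z/2\mathbb Z)^\lambda\) is a vector space of dimension \(2^\lambda\)
over \(\mathbb F_2\), so it has a subgroup of index \(\lambda\). By
Lemma~\ref{lem:quotient}, \(G\) has a subgroup \(N\) of index \(\lambda\). Then
\(N\cap\Stab(p)\) also has index \(\lambda\), and it is the stabilizer of a
global type by Corollary~\ref{cor:stabilizers}.

Now take the reduct to the group operation and the single predicate \(C_1\). It
is still simple. All omitted symbols are definable in it with parameters, so
the flow \(S_G(\U)\) does not change.

Finally, the theory in \cite{Chernikov} is obtained in the same way from the
rule of Example~\ref{ex:rules}(b), keeping all four predicates. Partition \(Z\)
into nonempty clopen sets \(A_1,\ldots,A_4\), and give \(A_i\) the color \(i\).
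Put \(k_{i1}=k_{i2}=1\), and choose \(k_{i3}\in K\) with
\(k_{i3}(Z\setminus A_i)\subseteq A_i\). This coloring is good for
\(a_{ij}\mapsto k_{ij}\), and (i) and (ii) follow as above.
\end{proof}

\section{Final remarks and an open problem}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} is sharp. Let \(G\) be a definable group, in any theory,
which is not definably amenable. It has no finite orbit in \(S_G(\U)\), since
the uniform measure on such an orbit is invariant. A minimal flow with an
isolated point is covered by the translates of that point, and so is finite.
Hence every minimal subflow of \(S_G(\U)\) is a compact Hausdorff space without
isolated points. It follows that every orbit closure has at least
\(2^{\aleph_0}\) points.
\end{remark}

\begin{remark}
In both theories there is even a type whose two-sided orbit is countable. Use
the flow \(Z\) and the coloring \(\chi\) from the proof of
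Theorem~\ref{thm:main}. For \(z,z'\in Z\), replace \eqref{eq:coloring} by the
good coloring which equals \(t\) on \(P\), \(\chi(r(\hd(y))z)\) on \(Q^+\), and
\(\chi(r(\hd(y))z')\) on \(Q^-\). Let \(p_{z,z'}\) be the resulting type of
\(c\). For \(h,k\in G\), the automorphism \(c\mapsto hck^{-1}\) again creates no
cancellation. It multiplies heads on the right by \(h\) on \(Q^+\) and by \(k\)
on \(Q^-\). As before, \(h\cdot p_{z,z'}\cdot k^{-1}=p_{hz,kz'}\). So
\(G\cdot p_{\xi,\xi}\cdot G\) is countable.
\end{remark}

\begin{remark}
In any theory, a type with a countably infinite orbit cannot be invariant over
a small model. Indeed, suppose that \(p\) has a bounded orbit and is invariant
over a small model \(M\). After enlarging \(M\), all translates of \(p\) are
\(M\)-invariant, and then
\[
 \Stab(p)=\{g^{-1}g':g,g'\in G,\ g\equiv_Mg'\}.
\]
For one inclusion, an automorphism over \(M\) sending \(g\) to \(g'\) fixes \(gp\)
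and also sends it to \(g'p\). For the other, if \(hp=p\) and \(d\) realizes
\(p|_{Mh}\), take \(g=(hd)^{-1}\) and \(g'=d^{-1}\). Thus \(\Stab(p)\) is
type-definable, and \(G/\Stab(p)\) is a homogeneous compact Hausdorff space in
the logic topology. It is therefore finite or of size at least
\(2^{\aleph_0}\).
\end{remark}

In particular, a countably infinite orbit never witnesses that a group has
finitely satisfiable generics (fsg). We do not settle the following question,
which is also raised in \cite{Chernikov}.

\begin{problem}[{\cite[Problem~3.31]{CGK}}]
Does fsg imply definable amenability for definable groups, without any
assumption on the theory?
\end{problem}

\end{document}
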